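\documentclass[letterpaper,12pt]{article}

\title{Matroid lifts, one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\!\setminus\!}

\begin{document}

\maketitle

\begin{abstract}
Bernstein and Walsh proved that a rank-$k$ matroid on the circuits of a matroid $M$ defines a rank-$k$ lift of $M$, provided that it satisfies a condition on modular pairs. Their proof is a reduction to an earlier theorem of Walsh. We give a short direct proof, based on the observation that adding an element has the same effect on the rank as adding any one circuit that it closes.

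We also give self-contained proofs of their other two main results: some lifts do not arise from the construction, even up to isomorphism, and only certain groups admit non-elementary lifts of their full gain graphs.
\end{abstract}

\section{Introduction and preliminaries}

Let $K$ be a matroid and let $X$ be a set of its elements. Then $L=K\del X$ is called a \emph{lift} of $M=K/X$. It is a \emph{rank-$k$ lift} if $r(L)-r(M)=k$, and it is \emph{non-elementary} if $k\ge2$. For $Y\subseteq E(M)$, let $\cC(Y)$ be the set of circuits of $M$ contained in $Y$, and call $|Y|-r_M(Y)$ the \emph{nullity} of $Y$. Two circuits form a \emph{modular pair} if their union has nullity two.

Crapo~\cite{Crapo} and Brylawski~\cite{Brylawski} described the rank-$1$ lifts of $M$ by \emph{linear classes}. These are the sets of circuits that include $\cC(C_1\cup C_2)$ whenever they include a modular pair $\{C_1,C_2\}$. Walsh~\cite{Walsh} obtained lifts of higher rank by replacing the linear class with a matroid on the circuits. Our main purpose is to give a simple proof of the form that Bernstein and Walsh gave to this construction.

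\begin{thm}[{\cite[Theorem 2]{BW}}]\label{thm:lift}
Let $M$ be a matroid on $E$, and let $N$ be a matroid on $\cC(E)$ such that
\begin{equation}\label{eq:star}
\cC(C_1\cup C_2)\subseteq\cl_N(\{C_1,C_2\})\quad\text{for every modular pair $\{C_1,C_2\}$.}\tag{$*$}
\end{equation}
Then $Y\mapsto r_M(Y)+r_N(\cC(Y))$ is the rank function of a rank-$r(N)$ lift of $M$.
\end{thm}

This lift is denoted $M^N$; the notation presupposes~\eqref{eq:star}. The only earlier proof we know has two stages. First, a minimal counterexample argument using transversals and connectivity extends~\eqref{eq:star} from pairs to all ``perfect'' collections of circuits~\cite[Proposition 8]{BW}. Then Walsh's theorem~\cite[Theorem 2]{Walsh} applies. Its proof verifies the independence axioms, computes the rank function, and invokes a characterization of lifts by circuits. Our proof replaces both stages with one basis exchange argument and a check of one-element increments. It also exhibits the matroid $K$ required by the definition of a lift.

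Walsh conjectured that, up to isomorphism, the construction produces all lifts of $M$. The second main result of~\cite{BW} refutes this.

\begin{thm}[{\cite[Theorem 3]{BW}}]\label{thm:converse}
For every $r\ge5$, some non-representable sparse paving matroid $K$ of rank $r$ has a two-element set $X$ such that $K\del X$ is isomorphic to no matroid of the form $(K/X)^N$.
\end{thm}

The argument in~\cite{BW} compares the ranks of the same sets in $K\del X$ and in $(K/X)^N$, so what it excludes is equality of these matroids. We show that three circuits suffice for this in every rank. Excluding isomorphism takes a further step, which we supply by a random construction.

The third result concerns a finite group $\Gamma$ with identity $\ep$. The \emph{full gain graph} $K_n^\Gamma$ has vertex set $[n]$ and an edge $g_{ij}$ joining $i$ and $j$ for all $g\in\Gamma$ and $i\ne j$, where $g_{ij}$ and $(g^{-1})_{ji}$ are the same edge. Traversed from $i$ to $j$, this edge has \emph{gain} $g$. Gains multiply along walks, and a cycle is \emph{balanced} if its gain is $\ep$. Let $\cM_{n,\Gamma}$ consist of those lifts of the graphic matroid $M(K_n^\Gamma)$ in which the cycles that are circuits are exactly the balanced ones. Zaslavsky's lift matroid~\cite{ZaslavskyII} is the basic example. A \emph{nontrivial partition} of $\Gamma$ is a set of at least two nontrivial subgroups, its \emph{parts}, such that each element other than $\ep$ lies in exactly one part.

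\begin{thm}[{\cite[Theorem 6]{BW}}]\label{thm:groups}
Let $\Gamma$ be a nontrivial finite group. The class $\cM_{3,\Gamma}$ contains a non-elementary lift if and only if $\Gamma$ has a nontrivial partition. For $n\ge4$, the class $\cM_{n,\Gamma}$ contains one if and only if $\Gamma\cong\bZ_p^d$ with $p$ prime and $d\ge2$.
\end{thm}

Sections~\ref{sec:construction}, \ref{sec:converse} and~\ref{sec:gain} treat the three theorems in turn. No result of~\cite{BW} or~\cite{Walsh} is assumed, nor is the theorem of Crapo and Brylawski. Undefined terms and basic facts are in Oxley's book~\cite{Oxley}. We abbreviate $S\cup\{z\}$ to $S+z$.

We use the rank axioms in the following familiar form. A function $\rho$ on the subsets of a finite set, with $\rho(\varnothing)=0$, is a matroid rank function if
\begin{enumerate}
\item[(R)] every increment $\rho(S+z)-\rho(S)$ is $0$ or $1$, and an increment that is $0$ remains $0$ when $S$ is enlarged.
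\end{enumerate}
Indeed, submodularity follows on adding the elements of $S-T$ one at a time to both $S\cap T$ and $T$.

\section{The construction}\label{sec:construction}

Let $M$ and $N$ be as in Theorem~\ref{thm:lift}.

\begin{lemma}\label{lem:one}
Let $Y\subseteq E$ and $e\in E-Y$, and let $C$ be a circuit of $M$ with $e\in C\subseteq Y+e$. Then $\cC(Y)\cup\{C\}$ spans $\cC(Y+e)$ in $N$.
\end{lemma}

\begin{proof}
Put $\cF=\cl_N(\cC(Y)\cup\{C\})$. For each basis $B$ of $M|Y$, let $C_B$ be the unique circuit in $B+e$. Every circuit in $Y+e$ through $e$ has this form, since its other elements extend to a basis of $M|Y$. So some $C_B$ lies in $\cF$, and we must show that all do. Any two bases are joined by a sequence of single exchanges. It is therefore enough to show that $C_B\in\cF$ implies $C_{B'}\in\cF$ when $B'\subseteq B+f$ for some $f\in Y-B$.

Let $D\in\cC(Y)$ be the circuit in $B+f$. Both $B+e+f$ and its subset $C_B\cup D$ have nullity two. Deleting an element of a circuit lowers nullity, so every circuit in $B+e+f$ lies in $C_B\cup D$. In particular $C_{B'}$ does, and~\eqref{eq:star} gives $C_{B'}\in\cl_N(\{C_B,D\})\subseteq\cF$.
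\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Regard $\cC=\cC(E)$ as a set of new elements, disjoint from $E$. For $S=Y\cup\cD$ with $Y\subseteq E$ and $\cD\subseteq\cC$, define
\[
\rho(S)=r_M(Y)+r_N(\cC(Y)\cup\cD).
\]
We check (R), considering three kinds of element that can be added to $S$.
\begin{enumerate}[(a)]
\item For $C\in\cC$, the increment is $0$ if $C\in\cl_N(\cC(Y)\cup\cD)$, and $1$ otherwise. This membership persists when $S$ is enlarged.
\item If $e\in E-Y$ lies in no circuit in $Y+e$, then adding $e$ raises the first term by one and does not change the second. The increment is $1$.
\item If $e\in E-Y$ lies in a circuit $C\subseteq Y+e$, then adding $e$ does not change the first term, and Lemma~\ref{lem:one} gives $\rho(S+e)=\rho(S\cup\{C\})$. The same $C$ serves for every superset of $S$ avoiding $e$, so this case reduces to~(a).
\end{enumerate}
Thus $\rho$ is the rank function of a matroid $K$ on $E\cup\cC$. The rank of $Y$ in $K/\cC$ is $\rho(Y\cup\cC)-\rho(\cC)=r_M(Y)$, so $K/\cC=M$. The lift $K\del\cC$ has the stated rank function, and its rank is $r(M)+r(N)$.
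\end{proof}

Since~\eqref{eq:star} says that the flats of $N$ are linear classes, Lemma~\ref{lem:one} is really a fact about linear classes, and as such it is implicit in Crapo's theorem. Describing matroids by increments also goes back to~\cite{Crapo}. Carrying a modular relation along basis exchanges is a known device; see~\cite{Mandelshtam} for a recent use.

\section{The converse}\label{sec:converse}

We start with the representable case. The matroid $N$ below is that of~\cite[Proposition 9]{BW}, and a dimension count shortens the verification.

\begin{prop}\label{prop:rep}
If $K$ is representable and $X\subseteq E(K)$, then $K\del X=(K/X)^N$ for some $N$.
\end{prop}

\begin{proof}
Represent $K$ by vectors $v_e$, and let $V_Y$ be the span of $\{v_e:e\in Y\}$. The images of these vectors modulo $V_X$ represent $M=K/X$. For each circuit $C$ of $M$, choose a linear dependency $x^C$ among the images with support $C$. Put $\phi(x)=\sum_e x_ev_e$, and let $N$ be represented by the vectors $\phi(x^C)$.

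For $Y\subseteq E(M)$, the dependencies supported in $Y$ form a space $Z_Y$ spanned by the $x^C$ with $C\in\cC(Y)$, and its dimension is the nullity of $Y$. If $Y$ is the union of a modular pair $\{C_1,C_2\}$, then $x^{C_1},x^{C_2}$ is a basis of $Z_Y$, which gives~\eqref{eq:star}. For every $Y$ we have $\phi(Z_Y)=V_Y\cap V_X$, so $r_N(\cC(Y))=\dim(V_Y\cap V_X)=r_K(Y)-r_M(Y)$.
\end{proof}

The obstruction found by Bernstein and Walsh is that parallelism in $N$ is transitive. We need it only for three circuits.

\begin{lemma}\label{lem:transitive}
Let $M$ have rank $r-2$, and let $C_1,C_2,C_3$ be circuit-hyperplanes of $M$ whose pairwise unions have size $r$. Suppose that $L=M^N$ is paving of rank $r$. If $C_1\cup C_2$ and $C_2\cup C_3$ are dependent in $L$, then so is $C_1\cup C_3$.
\end{lemma}

\begin{proof}
Each $C_i$ has size $r-2$, so it is independent in $L$ and hence is not a loop of $N$. For $i\ne j$, the set $C_i\cup C_j$ spans $M$ and so has nullity two. By~\eqref{eq:star}, its rank in $L$ is $r-2+r_N(\{C_i,C_j\})$. Thus it is dependent exactly when $C_i$ and $C_j$ are parallel in $N$.
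\end{proof}

Call two $k$-sets \emph{adjacent} if they share $k-1$ elements, and call a family of $k$-sets \emph{sparse} if no two members are adjacent. Recall that, for $2\le k\le|E|-2$, every sparse family of $k$-subsets of $E$ is the set of circuit-hyperplanes of a rank-$k$ sparse paving matroid on $E$.

Let $r\ge4$ and $|E|\ge r+2$, and let $X$ consist of two new elements. Given sparse families $\cA$ of $(r-2)$-subsets and $\cB$ of $r$-subsets of $E$, the family $\{A\cup X:A\in\cA\}\cup\cB$ is sparse. It defines a rank-$r$ sparse paving matroid $K=K(\cA,\cB)$ on $E\cup X$. The minors $K/X$ and $K\del X$ are the sparse paving matroids defined by $\cA$ and $\cB$, respectively.

Now form $C_1,C_2,C_3$ by adding three disjoint pairs to a common set of $r-4$ other elements, and take $\cA=\{C_1,C_2,C_3\}$ and $\cB=\{C_1\cup C_2,\,C_2\cup C_3\}$. Lemma~\ref{lem:transitive} shows that $K\del X\ne(K/X)^N$ for all $N$, and so $K$ is non-representable by Proposition~\ref{prop:rep}. This proves Theorem~\ref{thm:converse} with equality in place of isomorphism.

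The distinction matters. For $r=4$ this $K$ is the V\'amos matroid, with $\cA=\{12,34,56\}$ and $\cB=\{1234,3456\}$. Let $N$ be the loopless rank-$2$ matroid on the circuits of $K/X$ whose nontrivial parallel classes are $\cC(1346)$ and $\cC(2456)$. Then~\eqref{eq:star} holds, and the only dependent $4$-sets of $(K/X)^N$ are $1346$ and $2456$. Hence $(K/X)^N\cong K\del X$. So the V\'amos case of~\cite[Theorem 12]{BW} must be read with equality. To exclude isomorphism, we choose $\cB$ so that all of its relabelings violate Lemma~\ref{lem:transitive}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $m$ be odd and large in terms of $r$. Let $E$ consist of a set $I$ of size $r-5$ and further elements $a_i,b_i,c_i$ for $i\in\bZ_m$, so that $n=|E|\le4m$. The sets
\[
C_{i,s}=I\cup\{a_i,b_s,c_{i+s}\}\qquad(i,s\in\bZ_m)
\]
form a sparse family $\cA$. The $r$-sets $C_{i,s}\cup C_{i,t}$ with $s\ne t$ also form a sparse family $\cU$. Indeed, in such a set the sum of the two $c$-indices minus the sum of the two $b$-indices is twice the $a$-index, so any four of the five elements outside $I$ determine the fifth.

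For a sparse family $\cB$ of $r$-sets, let $G_i$ be the graph on $\bZ_m$ in which $st$ is an edge when $C_{i,s}\cup C_{i,t}\in\cB$. Call $\cB$ \emph{transitive} if every $G_i$ is a disjoint union of cliques. By Lemma~\ref{lem:transitive} and Proposition~\ref{prop:rep}, the matroid $K(\cA,\cB)$ is as required provided that no permutation of $E$ maps $\cB$ to a transitive family.

Choose $\cB$ from the hard-core model: include each $r$-subset of $E$ independently with probability $p=1/(2rn)$, and condition on the result being sparse. This distribution is invariant under permutations of $E$, so it suffices to show that $\cB$ is transitive with probability less than $1/n!$.

Given the status of all other $r$-sets, an $r$-set is present with probability $p$ if no adjacent set is present, and with probability $0$ otherwise. Now fix $H\in\cU$ and condition on the status of any collection of other members of $\cU$. Fewer than $rn$ sets are adjacent to $H$. None of them is in $\cU$, so each is present with conditional probability at most $p$, and with probability at least $1/2$ all are absent. Thus $H$ is present with conditional probability between $p/2$ and $p$.

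Reveal the graphs $G_i$ in turn, vertex by vertex, each step revealing the edges from one vertex to the earlier vertices of its graph. Consider a step with $k\ge m/2$ earlier vertices. Transitivity fails if the new vertex has exactly two earlier neighbors and these do not form a component of the graph on the earlier vertices. At most $k/2$ pairs are components. So, whatever has been revealed before, this failure has probability at least
\[
\left(\binom k2-\frac k2\right)\left(\frac p2\right)^2(1-p)^{k-2}\ \ge\ \frac{(kp)^2}{32}\ \ge\ \delta:=\frac1{2^{13}r^2}.
\]
There are $m(m-1)/2$ such steps, so $\cB$ is transitive with probability at most $(1-\delta)^{m(m-1)/2}$. Since $\log n!=O(m\log m)$, this is less than $1/n!$ for large $m$.
\end{proof}

The family in~\cite{BW} was also designed to satisfy Ingleton's inequality and to form an antichain under minors. Those properties are not part of Theorem~\ref{thm:converse}, and we do not claim them for our examples.

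\section{Gain graphs}\label{sec:gain}

Put $M=M(K_n^\Gamma)$, and for $S\subseteq\Gamma$ write $S_{ij}=\{g_{ij}:g\in S\}$. We use the standard fact that $L$ is a lift of $M$ if and only if $\cl_L(Y)\subseteq\cl_M(Y)$ for all $Y$~\cite[Proposition 7.3.6]{Oxley}.

Both directions of Theorem~\ref{thm:groups} are organized around a matroid on $\Gamma$ whose flats are subgroups. In the next proof, the partition is Walsh's~\cite{Walsh}, and the plan of proving its parts normal is from~\cite{BW}. A rank computation on four vertices replaces the induction on $|\Gamma|$ and the hyperplane argument used there. The final group-theoretic step is classical; see~\cite{Zappa}.

\begin{prop}\label{prop:necessary}
If $\cM_{n,\Gamma}$ contains a non-elementary lift $L$ and $n\ge3$, then $\Gamma$ has a nontrivial partition. If moreover $n\ge4$, then $\Gamma\cong\bZ_p^d$ with $p$ prime and $d\ge2$.
\end{prop}

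\begin{proof}
As $L$ is a lift in which balanced triangles are circuits, we have two rules.
\begin{enumerate}[(i)]
\item Adding to $Y$ an edge between two components of $([n],Y)$ raises $r_L$ by one.
\item For distinct $i,j,k$, any two of $g_{ij}$, $h_{jk}$, $(gh)_{ik}$ span the third in $L$.
\end{enumerate}
By (i), forests are independent in $L$. Hence so are unbalanced cycles, as they are not circuits. Let $Z$ be the set of edges of gain $\ep$. Its cycles are balanced, so every spanning tree in $Z$ is a basis of $L|Z$.

By (ii), the flat $\cl_L(Z+g_{ij})$ is unchanged when $i$ or $j$ is replaced by a third vertex. It is therefore the same for all ordered pairs $(i,j)$. So
\[
r_P(S)=r_L(Z\cup S_{ij})-(n-1)
\]
defines a matroid $P$ on $\Gamma$ that does not depend on $(i,j)$, and $r(P)=r(L)-(n-1)\ge2$. Replacing $Z$ by a spanning tree through $\ep_{ij}$ and using (i), we get
\begin{equation}\label{eq:P}
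r_L(S_{ij}+\ep_{ij})=r_P(S)+1.
\end{equation}
Thus $\ep$ is the only loop of $P$. By (ii), the flats of $P$ are closed under multiplication, so they are subgroups. The rank-$1$ flats therefore form a nontrivial partition of $\Gamma$.

Now let $n\ge4$, let $A$ be a part, and let $g\in\Gamma$. For $a\in A$, rule (ii) shows that $A_{12}\cup\{g_{23},\ep_{34}\}$ spans $g_{13}$, $(ag)_{13}$, $(ag)_{14}$ and $(g^{-1}ag)_{34}$ in turn. Put $Y=A_{12}\cup A_{34}$. Since $r_L(A_{12})=2$, the case $g=\ep$ gives $r_L(Y+\ep_{23})\le4$. For general $g$, the set $Y+g_{23}$ spans $S_{34}$, where $S=A\cup g^{-1}Ag$. By (i) and~\eqref{eq:P},
\[
r_P(S)+3=r_L(S_{34}\cup\{\ep_{12},g_{23}\})\le r_L(Y+g_{23})=r_L(Y+\ep_{23})\le4.
\]
Hence $S=A$, so every part is normal.

Normal subgroups with trivial intersection commute, so each part $A$ commutes with $\Gamma-A$. The complement of a proper subgroup generates the group, so $\Gamma$ is abelian. Take $a\in A$ of prime order $p$. For $b\notin A$, the elements $b$ and $ab$ lie in different parts, and $b^p=(ab)^p$ lies in both, so $b^p=\ep$. These elements $b$ generate $\Gamma$, so $\Gamma\cong\bZ_p^d$. Finally $d\ge2$, as $A$ is proper and nontrivial.
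\end{proof}

On three vertices we define the lift by a rank formula, which avoids the case analysis of hyperplanes in~\cite{BW}. The idea of evaluating a conjugation-invariant submodular function on the gains of closed walks is due to Tanigawa~\cite{Tanigawa}.

\begin{prop}\label{prop:three}
If $\Gamma$ has a nontrivial partition, then $\cM_{3,\Gamma}$ contains a rank-$2$ lift.
\end{prop}

\begin{proof}
Choose a partition with as many parts as possible; this is the primitive partition of~\cite{Young}, also used in~\cite{BW}. The nontrivial intersections of its parts with those of a conjugate partition form a partition refining both. By maximality, the chosen partition is invariant under conjugation. Let $P$ be the rank-$2$ matroid on $\Gamma$ with $\ep$ as its only loop and the parts as its rank-$1$ flats. Its flats are subgroups, and conjugation preserves $r_P$.

For an edge set $Y$ meeting a vertex $v$, let $\Gamma(Y,v)$ be the group of gains of closed walks in $Y$ based at $v$. Put $\rho(\varnothing)=0$ and
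\[
\rho(Y)=r_M(Y)+r_P(\Gamma(Y,v)).
\]
On three vertices every nonempty edge set is connected. So changing $v$ only conjugates $\Gamma(Y,v)$, and $\rho$ is well defined.

We check (R) for an edge $e\notin Y$. If $e\notin\cl_M(Y)$, then $e$ is a pendant edge of $Y+e$ and contributes no new gains, so the increment is $1$. Otherwise, let $W$ be a closed walk that starts at an end $v$ of $e$, traverses $e$, and returns along a path $Q$ in $Y$. Let $g$ be its gain. As $e$ has the same gain as $W$ followed by the reverse of $Q$, the group $\Gamma(Y+e,v)$ is generated by $\Gamma(Y,v)$ and $g$. Flats of $P$ are subgroups, so the increment is $0$ if $g\in\cl_P(\Gamma(Y,v))$, and $1$ otherwise. This membership persists, with the same $W$, when $Y$ is enlarged.

Thus $\rho$ is the rank function of a rank-$4$ matroid $L$ with $\cl_L(Y)\subseteq\cl_M(Y)$ for all $Y$. So $L$ is a rank-$2$ lift of $M$. Forests are independent in $L$, and a cycle $C$ of gain $g$ has rank $|C|-1+r_P(\{g\})$. Hence $C$ is a circuit exactly when $g=\ep$.
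\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
After Propositions~\ref{prop:necessary} and~\ref{prop:three}, it remains to construct a non-elementary lift when $\Gamma$ is the additive group of $\mathbb F_p^d$ with $d\ge2$. We use Zaslavsky's representation of lift matroids with vector-valued gains; compare~\cite[Section 8]{Tanigawa}. Let $u_1,\dots,u_n$ be the standard basis of $\mathbb F_p^n$, and represent $g_{ij}$ by $(u_j-u_i,\,g)\in\mathbb F_p^n\oplus\mathbb F_p^d$. This is well defined up to sign. Adjoining and contracting a basis of $0\oplus\mathbb F_p^d$ yields $M$, so these vectors represent a lift. It is a rank-$d$ lift, because differences of parallel edges span $0\oplus\mathbb F_p^d$. Up to scaling, the only dependency among the first coordinates of a cycle is the sum around it. So a cycle is a circuit exactly when its gains sum to zero.
\end{proof}

\end{document}
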